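# Which Input/Output Logics Can Be Streamlined? A Dichotomy for All Finitely Axiomatized Extensions of Basic Output

Claude

*Autonomous unpublished manuscript*

**Abstract.** Input/Output (I/O) logics derive conditional norms or causal relations from given ones, each logic by its own rules. We classify all logics obtained by adding finitely many arbitrary rules to basic output. A semantics consisting of finitely many finite frames, a pair-elimination sequent calculus, and an embedding into multimodal **K** exist either all together or not at all. In the first case entailment is in co-NP, and in the second it is PSPACE-hard. Which case holds is decidable from the rules. Without reasoning by cases the complexity dichotomy fails, unless the polynomial hierarchy collapses.

## 1 Introduction

Input/Output (I/O) logic (Makinson and van der Torre 2000) models reasoning with conditional norms and, in the work of Bochman (2003; 2004), with causal relations. Its objects are pairs $(A,X)$ of boolean formulae, read as "given $A$, $X$ is obligatory" or "$A$ causes $X$". The framework leaves open which inferences between pairs are legitimate, and every choice of rules yields a logic. One would therefore like to tell from the rules whether the resulting logic has a simple semantics, a usable calculus and a feasible entailment problem.

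These questions have been answered for particular logics. Sun and Robaldo (2017) gave complexity bounds for the original systems, and Lellmann (2021) gave sequent calculi for some of them. Ciabattoni and Rozplokhas (2023) streamlined the four original logics and their causal versions by means of calculi that eliminate the given pairs one by one. From these they obtained possible worlds semantics, co-NP-completeness, reductions to SAT and modal embeddings. SAT-based reasoners for the original operations are described in (Steen 2025; 2026). Infinite families of rules have been studied through subordination algebras (De Domenico et al. 2022; 2024), with the aim of finding modal correspondents rather than classifying entailment. The same structures underlie contact logics, where particular axioms, such as connectedness, are known to raise the complexity (Balbiani, Tinchev, and Vakarelov 2007; Kontchakov et al. 2010).

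In this paper we consider *every* logic obtained from basic output by adding finitely many rules, with no restriction on their shape. We call such a logic *tabular* if it is determined by finitely many finite frames, and prove the following.

- Every tabular logic has a pair-elimination calculus, a modal embedding and a linear reduction to SAT.
- Every other logic is PSPACE-hard. It has no such calculus and no such embedding, and these two facts need no complexity assumption.
- Tabularity is decidable. When it holds, the frames, the calculus and the embedding can be computed from the rules.

The closest result we know is the NP/PSPACE-hard dichotomy of Hemaspaandra and Schnoor (2008) for modal logics with universal first-order Horn frame conditions. Our rules express second-order conditions, such as non-3-colourability. Technically, the theorem is related to the dichotomy between first-order definable and L-hard constraint satisfaction problems (Larose and Tesson 2009; for infinite templates see Dorochko and Wrona 2026). One application of a rule amounts to solving such a problem, but rules can be iterated without bound, and one rule can mask the difficulty of another. Our main step (Th. 3) overcomes this by showing that tabularity depends only on frames of bounded treewidth.

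## 2 Preliminaries

We write $\models$ for classical entailment and LK for the classical sequent calculus. The standard rules of I/O logic are:

- (TOP) infer $(\top,\top)$;
- (BOT) infer $(\bot,\bot)$;
- (WO) from $(A,X)$ infer $(A,Y)$, if $X\models Y$;
- (SI) from $(A,X)$ infer $(B,X)$, if $B\models A$;
- (AND) from $(A,X)$ and $(A,Y)$ infer $(A,X\wedge Y)$;
- (OR) from $(A,X)$ and $(B,X)$ infer $(A\vee B,X)$;
- (CT) from $(A,X)$ and $(A\wedge X,Y)$ infer $(A,Y)$.

The logic $\mathrm{OUT}_1$ consists of (TOP), (WO), (SI) and (AND). Adding (OR) gives *basic output* $\mathrm{OUT}_2$, and adding (CT) to that gives $\mathrm{OUT}_4$. The superscript $\bot$ indicates the addition of (BOT).

**Definition 1.** A *rule* is an expression $(A_1,X_1),\dots,(A_m,X_m)\,/\,(B,Y)$ with $m\ge0$, and may be applied under any substitution. A *basic logic* $L$ is the extension of $\mathrm{OUT}_2$ by a finite set $R$ of rules. The *entailment problem* asks whether $G\vdash_L(B,Y)$, that is, whether $(B,Y)$ is derivable from the finite set $G$ of pairs. We write $|G|$ for the number of pairs.

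**Remark 1.** Side conditions of the form "$C$ is a tautology" add nothing. If $C$ is unsatisfiable, drop the rule. Otherwise fix $v\models C$ and substitute $(C\wedge p)\vee(\neg C\wedge v(p))$ for each variable $p$.

The next two definitions generalize the calculi and the embeddings of Ciabattoni and Rozplokhas.

**Definition 2.** A *pair calculus* extends LK by finitely many kinds of sequents $G\vdash_s(B_1,\dots,B_m)$, where $G$ is a multiset of pairs, and by finitely many schematic rules. One of the kinds is $G\vdash(B,Y)$.

- The conclusion of a rule is $G\vdash_s(B_1,\dots,B_m)$ or $(A,X),G\vdash_s(B_1,\dots,B_m)$, with distinct schematic letters.
- Each premise is an LK sequent, or has as its left side either $G$ or the left side of the conclusion. Its other formulae are boolean combinations of the formula letters of the conclusion.

The calculus is *linear* if every derivable $G\vdash(B,Y)$ has a derivation of height $O(|G|+1)$, not counting LK sub-derivations.

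Rules need not be invertible. A calculus that consumes a pair at every step except the first and the last is linear.

**Definition 3.** A *modal embedding* of $L$ consists of formulae $\tau(p,p')$ and $\tau'(p,p')$ such that $G\vdash_L(B,Y)$ iff $\bigwedge_{(A,X)\in G}\tau(A,X)\to\tau'(B,Y)$ is valid in multimodal **K**. Some of the boxes may be required to satisfy **D** (seriality) or **F** (at most one successor).

**Definition 4.** A *frame* is a finite set of worlds together with a set of *links* $(I,w)$, where $w$ is a world and $I$ is a set of at most one world. A link is *unary* if $I=\emptyset$, and *binary* otherwise. A *valuation* assigns a boolean interpretation to each world. A link $(I,w)$ *satisfies* $(A,X)$ if $X$ is true at $w$ or $A$ is false at a world of $I$. The valuation satisfies a pair if all links do.

$L$ is *tabular* if there is a finite set $\mathcal F$ of frames such that $G\vdash_L(B,Y)$ iff every valuation on a member of $\mathcal F$ that satisfies $G$ satisfies $(B,Y)$.

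A single link with a valuation is an I/O model in the sense of Ciabattoni and Rozplokhas. We can now state our result.

**Theorem 1 (Dichotomy).** *For a basic logic $L$ the following are equivalent:*

1. *$L$ is tabular;*
2. *$L$ has a sound and complete linear pair calculus;*
3. *$L$ has a modal embedding.*

*If they hold, entailment in $L$ is in co-NP, and is co-NP-complete unless every pair is derivable. Otherwise it is PSPACE-hard. It is decidable from $R$ which case holds.*

## 3 Frame Semantics

Fix a basic logic $L$ given by a set $R$ of $r$ rules. The interpretations of the variables occurring in $R$ are called *colours*, and $q$ is their number.

**Definition 5.** For $\rho\in R$, a *$\rho$-colouring* of a frame is a valuation by colours that satisfies the premises of $\rho$. It *kills* the links that do not satisfy the conclusion of $\rho$. An *$L$-frame* is a frame in which no link is killed by any $\rho$-colouring, for any $\rho\in R$.

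A *homomorphism* maps worlds to worlds and thereby links to links. A *subframe* may omit both worlds and links. Isolated worlds do not affect being an $L$-frame.

**Lemma 1.** *If every link of $F$ is the image of a link of an $L$-frame under a homomorphism into $F$, then $F$ is an $L$-frame.*

*Proof.* A colouring that kills a link pulls back to one that kills each of its preimages. ∎

Hence every frame $F$ has a largest subframe $F^\circ$ that is an $L$-frame. We say that its links *survive* in $F$. Homomorphisms map surviving links to surviving links.

**Notation 1.** Fix a finite set of variables including those of $G$, $B$ and $Y$, and let $V$ be a nonempty set of interpretations of them. The frame $F_G[V]$ has worlds $V$, each evaluated as itself, and all links that satisfy $G$. If $V$ contains all interpretations we write $F_G$. By $\sigma_V$ we denote a substitution such that $v\circ\sigma_V\in V$ for all $v$, and $v\circ\sigma_V=v$ for $v\in V$. It exists because every boolean function is expressible.

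The following lemma adapts the standard finite representation of contact algebras (Balbiani, Tinchev, and Vakarelov 2007).

**Lemma 2 (Characterization lemma).**

*(a) If $G\vdash_L(B,Y)$, every valuation on an $L$-frame that satisfies $G$ satisfies $(B,Y)$.*

*(b) $G\vdash_L(B,Y)$ iff all surviving links of $F_G$ satisfy $(B,Y)$.*

*(c) $\sigma_VG\vdash_L\sigma_V(B,Y)$ iff all surviving links of $F_G[V]$ satisfy $(B,Y)$.*

*Proof.* (a) The rules of $\mathrm{OUT}_2$ are sound link by link, where (OR) uses $|I|\le1$. An instance of $\rho\in R$ that fails under some valuation gives a $\rho$-colouring that kills a link.

(b) $(\Rightarrow)$ follows from (a). For $(\Leftarrow)$, let $\Theta$ be the set of pairs over the fixed variables that are derivable from $G$. We claim that every pair satisfied by $F_\Theta$ lies in $\Theta$.

For $|I|\le1$ let $\chi_I$ be true exactly at the members of $I$. By (TOP), (SI) and (AND) there is a strongest $X_I$ with $(\chi_I,X_I)\in\Theta$. By (SI), $(I,w)$ is a link of $F_\Theta$ iff $w\models X_I$. Suppose $F_\Theta$ satisfies $(A,X)$. Then $X_I\models X$ for every $I$ on which $A$ is true, including $I=\emptyset$. So (WO), (OR) and (SI) give $(A,X)\in\Theta$.

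Every colouring of $F_\Theta$ is induced by a substitution. By the claim and the closure of $\Theta$ under $R$, the frame $F_\Theta$ is an $L$-frame. It is a subframe of $F_G$, and it refutes every pair outside $\Theta$.

(c) A valuation on an $L$-frame that satisfies $\sigma_VG$ gives, after composition with $\sigma_V$, a homomorphism into $F_G[V]$. This yields $(\Leftarrow)$ by (b). For $(\Rightarrow)$, apply (a) to $F_G[V]^\circ$, on which $\sigma_V$ changes no truth values. ∎

**Remark 2.** $F_G^\circ$ is obtained from $F_G$ by repeatedly deleting killed links. So every basic logic is decidable in exponential time with an NP oracle.

The last lemma of this section serves logics without (BOT). Let $F^+$ be $F$ together with the links $(\{u\},w)$ for all worlds $u$ and all unary links $(\emptyset,w)$ of $F$.

**Lemma 3.** *If some $L$-frame has a unary link, then all unary links survive in every frame. If this is the case, or if $F$ has no unary link, then $(F^+)^\circ$ and $F^\circ$ satisfy the same pairs under every valuation.*

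*Proof.* All frames between $F$ and $F^+$ satisfy the same pairs under every valuation, so either all or none of them are $L$-frames. Collapsing an $L$-frame with a unary link to one world gives an $L$-frame between $U$ and $U^+$, where $U$ consists of one unary link. Hence $U$ is an $L$-frame, which proves the first claim.

The second claim is trivial if $F$ has no unary link. Otherwise $F'=F\cap(F^+)^\circ$ contains all unary links of $F$, so $F'\subseteq(F^+)^\circ\subseteq F'^+$. Thus $F'$ is an $L$-frame, and $F^\circ\subseteq(F^+)^\circ\subseteq(F^\circ)^+$. ∎

## 4 Sequent Calculi for Tabular I/O Logics

Let $L$ be determined by the finite set $\mathcal F$. For $F\in\mathcal F$ with worlds $1,\dots,m$ we use sequents $G\vdash_F(B_1,\dots,B_m)$. Such a sequent is *true* if no valuation on $F$ satisfies $G$ and makes each $B_i$ true at $i$.

For a set $S$ of worlds, let $F(S)$ be the set of all $w$ such that $F$ has a link $(I,w)$ with $I\subseteq S$. Obtain $B_i^S$ from $B_i$ by adding the conjunct $\neg A$ if $i\notin S$, and the conjunct $X$ if $i\in F(S)$. The calculus $\mathcal{SC}_{\mathcal F}$ has the rules

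$$
\frac{G\vdash_F(B_1^S,\dots,B_m^S)\quad\text{for all }S}{(A,X),G\vdash_F(B_1,\dots,B_m)}\;(\mathrm E_F)
\qquad\qquad
\frac{B_i\Rightarrow}{G\vdash_F(B_1,\dots,B_m)}\;(\mathrm{END}_i)
$$

and a start rule with conclusion $G\vdash(B,Y)$. The start rule has one premise $G\vdash_F(B_1,\dots,B_m)$ for each $F\in\mathcal F$ and each link $(I,w)$ of $F$. In this premise $B_i$ is the conjunction of $\top$, of $B$ if $i\in I$, and of $\neg Y$ if $i=w$.

**Theorem 2 (Soundness and completeness).** *$\mathcal{SC}_{\mathcal F}$ is a sound and complete linear pair calculus for $L$.*

*Proof.* The premises of the start rule are all true iff $G\vdash_L(B,Y)$. A valuation satisfies $(A,X)$ iff, for some $S$, it makes $A$ false outside $S$ and $X$ true on $F(S)$. So the conclusion of $(\mathrm E_F)$ is true iff all its premises are. The rules $(\mathrm{END}_i)$ are sound, and a sequent with empty $G$ is true iff some $B_i$ is unsatisfiable. Eliminating all pairs gives derivations of height $|G|+2$. ∎

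**Remark 3.** $\mathrm{OUT}_2^\bot$ is determined by the frame with the single link $(\{1\},2)$, and $\mathrm{OUT}_4^\bot$ by the frame that also has $(\{1\},1)$. Up to redundant premises, $(\mathrm E_F)$ then becomes the rule $(\mathrm E_2)$, respectively $(\mathrm E_4)$, of Ciabattoni and Rozplokhas.

## 5 Tabular I/O Logics vs. Non-Tabular I/O Logics

We call $(F,e)$ *critical* if the link $e$ survives in $F$ but in no proper subframe. Then $F$ is an $L$-frame. Every surviving link lies in a subframe that is critical for it.

A *tree decomposition* of a frame is a tree of sets of worlds, called bags, such that the worlds of each link lie in a common bag and the bags containing a given world form a nonempty subtree. The *width* of a frame is the least possible maximum bag size. Put

$$k=5+2q^2+q^{rq^2}.$$

We show that the dividing line is whether the critical frames of width at most $k$ have bounded size.

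### 5.1 Small Critical Frames

**Theorem 3.** *Suppose that all critical frames of width at most $k$ have at most $N$ worlds, where $N\ge2$. Then $L$ is determined by its $L$-frames with at most $N$ worlds.*

Throughout this subsection we assume the hypothesis of Th. 3 and fix an $L$-frame $W$. We want to obtain each link of $W$ as a homomorphic image of a link of a narrow $L$-frame. At first we allow the narrow frame to lean on copies of $W$, each attached along at most two worlds. We then reduce the attachments to one world and to none, and finally remove the copies.

**Definition 6.** A *sketch* is a frame $S$ with a homomorphism $\pi\colon S\to W$ and a finite family of sets of worlds, called *sockets*, on each of which $\pi$ is injective. Its *completion* $\widehat S$ is obtained by adding a fresh copy of $W$ for each socket $Z$ and identifying each $z\in Z$ with the copy of $\pi(z)$.

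- The sketch is *good* if $\widehat S$ is an $L$-frame.
- Its *rank* is the largest size of a socket, or $-1$ if there are no sockets.
- Its *width* is defined as for frames, except that each socket must also lie in a bag.
- It *covers* a link $g$ of $W$ if $\pi$ maps some link of $S$ to $g$ and is injective on the worlds of that link.

**Lemma 4 (Pruning).** *Let $e$ be a link of a good sketch $S$ of rank at most 2 and width at most 5. Then $S$ has a subframe $S'$ that contains $e$, has at most $N$ worlds, and is a good sketch when all sockets are intersected with its set of worlds.*

*Proof.* Consider the copy $W_Z$ of $W$ at a socket $Z$. For each $\rho\in R$ and each assignment of colours to $Z$ that extends to a $\rho$-colouring of $W_Z$, choose one extension. There are at most $rq^2$ chosen colourings. Identify two worlds of $W_Z$ outside $Z$ if all chosen colourings agree on them. The quotient $W'_Z$ has at most $q^{rq^2}$ worlds outside $Z$, and the chosen colourings induce colourings of it.

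Doing this at every socket turns $\widehat S$ into a frame of width at most $k$, which is an $L$-frame by Lem. 1. Let $O$ be a subframe of it that is critical for $e$. Then $O$ has at most $N$ worlds. Put $S'=O\cap S$.

Let $c$ be a $\rho$-colouring of $\widehat{S'}$. It kills no link in a copy of $W$. For each socket $Z$, its restriction to the corresponding copy of $W$ shows that some chosen $\rho$-colouring of $W_Z$ agrees with $c$ on the worlds of $Z$ that lie in $S'$. These chosen colourings, together with $c$ on $S'$, give a $\rho$-colouring of $O$. As $O$ is an $L$-frame, $c$ kills no link of $S'$. ∎

The next proof uses the *sparse incomparability lemma* (Feder and Vardi 1998). It states that for every finite relational structure $\mathfrak W$ and all $q,\gamma$ there is a finite structure $\mathfrak A$ of girth greater than $\gamma$, with a homomorphism $\mathfrak A\to\mathfrak W$, such that $\mathfrak A\to\mathfrak H$ iff $\mathfrak W\to\mathfrak H$ for every $\mathfrak H$ with at most $q$ elements. For arities at most 2, the girth is that of the undirected multigraph of binary tuples. The collapse by two colourings in Step 4 adapts an idea of Larose, Loten, and Tardif (2007).

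**Lemma 5 (Expansion).** *Let $0\le j\le2$, and suppose that each link of $W$ is covered by a good sketch of rank at most $j$ and width at most $b$. Let $Z$ be a socket of a good sketch $S$, with $|Z|\le j$. Then there is a sketch $T$, whose worlds meet those of $S$ exactly in $Z$, such that:*

*(i) $T$ has a tree decomposition whose bags contain $Z$ and have size at most $b+j$;*

*(ii) each socket of $T$ has at most $j$ worlds, at least one of them outside $Z$;*

*(iii) $S\cup T$, with the sockets of $T$ in place of $Z$, is a good sketch.*

*Proof.* Identify $Z$ with $\pi(Z)$.

*Step 1: pieces.* For a link $g$ of $W$, let $\bar g$ list its distinct worlds outside $Z$. Take a good sketch covering $g$, as in the hypothesis. Identify the worlds of the covering link with those of $g$, add the remaining worlds of $Z$ as isolated worlds, and drop the sockets contained in $Z$. Call the resulting sketch $P_g$. Gluing a copy of $W$ to $\widehat{P_g}$ along $Z$ gives an $L$-frame by Lem. 1, since the dropped copies of $W$ can be mapped onto the new one.

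Obtain $D$ from $\widehat S$ by removing the copy of $W$ at $Z$ and gluing on one fresh copy of each $\widehat{P_g}$, along $Z$ only. By Lem. 1 again, $D$ becomes an $L$-frame when $W$ is glued to it along $Z$.

Let $a$ assign colours to $Z$. Call $\beta=(\rho,a)$ *bad* if $a$ extends to a $\rho$-colouring of $D$ that kills a link. There are at most $rq^2$ bad pairs. By the previous paragraph, if $(\rho,a)$ is bad then $a$ does not extend to a $\rho$-colouring of $W$.

*Step 2: a constraint problem.* Take a relation symbol $R_g$ of arity $|\bar g|$ for each $g$ with $\bar g$ nonempty. Let $\mathfrak W$ be the structure on the worlds of $W$ outside $Z$ with $R_g=\{\bar g\}$. For bad $\beta=(\rho,a)$, let $\mathfrak H_\beta$ be the structure on the colours in which $R_g$ consists of the assignments to $\bar g$ that, together with $a$, extend to a $\rho$-colouring of $\widehat{P_g}$.

A homomorphism $\mathfrak W\to\mathfrak H_\beta$ would extend $a$ to a $\rho$-colouring of $W$. Here the links inside $Z$ satisfy the premises of $\rho$ because they occur in $D$. So $\mathfrak W$ maps to no $\mathfrak H_\beta$.

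For a structure $\mathfrak A\to\mathfrak W$, build a frame $E(\mathfrak A)$ as follows. Add the elements of $\mathfrak A$ to $D$ as new worlds. For each tuple in $R_g$, glue on a fresh copy of $\widehat{P_g}$ along $Z$, identifying $\bar g$ with the tuple. We call this copy the *piece* of the tuple.

*Step 3: if $\mathfrak A$ maps to no $\mathfrak H_\beta$, then $E(\mathfrak A)$ is an $L$-frame.* Suppose that a $\rho$-colouring $c$ of $E(\mathfrak A)$ kills a link, and let $a$ be its restriction to $Z$. Then $\beta=(\rho,a)$ is bad. This is immediate if the link lies in $D$. If it lies in a piece $\widehat{P_g}$, recolour the copy of $\widehat{P_g}$ in $D$ like that piece. But $c$ restricts to a homomorphism $\mathfrak A\to\mathfrak H_\beta$, a contradiction.

*Step 4: $\mathfrak A$ can be chosen to be a forest.* By sparse incomparability there is $\mathfrak A\to\mathfrak W$, of girth greater than $(rq^2+1)(N+1)$, that maps to no $\mathfrak H_\beta$. Delete tuples as long as this last property is preserved.

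Suppose that a cycle remains. Distances along a shortest cycle are distances in $\mathfrak A$, so the cycle contains $rq^2+1$ tuples at pairwise distance at least $N$. Deleting any one of them allows a homomorphism to some $\mathfrak H_\beta$. Hence two of them, $f$ and $f'$, have the same $\beta=(\rho,a)$.

Fix a $\rho$-colouring of $D$ that extends $a$ and kills a link $\ell$. The two homomorphisms extend it to valuations $c$ and $c'$ of $E(\mathfrak A)$ by colours. Under $c$, every link satisfies the premises of $\rho$, except possibly links in the piece of $f$ that have a world outside $Z$. The same holds for $c'$ and $f'$.

Assign *levels* to the worlds outside $Z$:

- worlds of $D$ have level 0;
- an element of $\mathfrak A$ has as its level the minimum of $N$ and its distance from $f$;
- the other worlds of a piece have the least level occurring in its tuple.

Levels within a link differ by at most 1. The piece of $f$ lies at level 0, and that of $f'$ at level $N$.

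Identify worlds outside $Z$ that have the same level and the same colours under $c$ and $c'$. By Step 3 and Lem. 1, the quotient is an $L$-frame. It has width at most $2+2q^2$, using as bags $Z$ together with two consecutive levels. So a subframe $O$ that is critical for the image of $\ell$ has at most $N$ worlds, and misses some level $i\in\{0,\dots,N\}$.

Colour $O$ by $a$ on $Z$, by $c'$ below level $i$, and by $c$ above it. No link of $O$ has worlds on both sides of $i$. Links below $i$ avoid level $N$, and links above $i$ avoid level 0. So this is a $\rho$-colouring of $O$. It kills the image of $\ell$, although $O$ is an $L$-frame. Hence $\mathfrak A$ is a forest.

*Step 5: conclusion.* Let $T$ consist of $Z$, the elements of $\mathfrak A$, and all the copies of the sketches $P_g$ used in $E(\mathfrak A)$, including those in $D$. The maps of the $P_g$ and the homomorphism $\mathfrak A\to\mathfrak W$ combine to a homomorphism $T\to W$. The completion of $S\cup T$ is $E(\mathfrak A)$, which gives (iii). Item (ii) holds by the definition of $P_g$. For (i), add $Z$ to all bags in the decompositions of the $P_g$. Each of them has a bag containing $\bar g$, so they can be joined along the forest $\mathfrak A$. ∎

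**Lemma 6 (Descent).** *Let $0\le j\le2$ and $b+j\le5$. If each link of $W$ is covered by a good sketch of rank at most $j$ and width at most $b$, then each is covered by a good sketch of rank at most $j-1$ and width at most $b+j$.*

*Proof.* Let $S_0$ cover a given link of $W$ by its link $e$. For $d=1,\dots,N+1$, obtain $S_d$ by applying Lem. 5 successively to all sockets of $S_{d-1}$; call this *round $d$*. Attaching the new tree decompositions to the old ones shows that all $S_d$ have width at most $b+j$. Each socket of $S_d$ contains a world created in round $d$.

Prune $S_{N+1}$ by Lem. 4, obtaining $S'$. Since $S'$ has at most $N$ worlds, there is a round $d\ge1$ none of whose worlds lies in $S'$. Let $V$ be the set of worlds of $S'$ created before round $d$. Let $S''$ be the subframe of $S'$ induced on $V$, with sockets $Z\cap V$ for the sockets $Z$ of $S_d$. It contains $e$, and has rank at most $j-1$ and width at most $b+j$.

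It remains to show that $S''$ is good. We define a homomorphism $\widehat{S'}\to\widehat{S''}$ that is the identity on $V$. Each world created after round $d$, and each socket of $S_{N+1}$, descends from a unique socket $Z$ of $S_d$. Map such a world by $\pi$ into the copy of $W$ at $Z\cap V$. Map the copy of $W$ at such a socket identically onto the same copy.

Everything that descends from $Z$ is attached to the rest only through $Z$. The worlds of $Z$ that lie in $S'$ are exactly those of $Z\cap V$, by the choice of $d$. So the map is well defined and preserves links. Its image contains all links of $S''$, and the other links of $\widehat{S''}$ lie in copies of $W$. By Lem. 1, $S''$ is good. ∎

*Proof of Th. 3.* A link of $W$, with its set of worlds as the only socket, is a good sketch of rank and width at most 2, since its completion is $W$. Apply Lem. 6 with $(j,b)=(2,2)$, $(1,4)$ and $(0,5)$. Each link of $W$ is then covered by a good sketch without sockets, that is, by an $L$-frame of width at most 5. Passing to a critical subframe, we see that each link of $W$ is the image of a link of an $L$-frame with at most $N$ worlds.

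If $G\nvdash_L(B,Y)$, apply this to a link of $W=F_G^\circ$ that refutes $(B,Y)$, and pull the valuation back. The converse is Lem. 2(a). ∎

### 5.2 Large Critical Frames

A large critical frame of bounded width has a part that can be repeated at will but cannot be cut. To make this precise, consider the following data.

- A frame $P$ whose worlds are partitioned into sets $Z$ and $Q$.
- Frames $H$ and $H'$ that contain $P$ as an induced subframe.
- A frame $M$ with two induced copies of $P$, *left* and *right*, that share exactly $Z$. No link joins the two copies of $Q$. The other worlds of $M$ are called *interior*, and there is at least one.

A digraph $\Gamma$ with marked vertices $s,t$ is *layered* if its vertices are divided into layers $0,\dots,n$ with $n\ge1$, every arc leads from a layer to the next, $s$ is in layer 0 and $t$ is in layer $n$. The frame $F(\Gamma)$ has one copy of $P$ for each vertex, all sharing $Z$. For each arc it has a fresh copy of $M$, glued on the left to the tail and on the right to the head. Finally, $H$ is glued at $s$ and $H'$ at $t$.

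**Definition 7.** These data and a link $e=(\{u_0\},w_0)$ of $H$ form a *pump* if $H,M,H'$ are subframes of an $L$-frame, $(\emptyset,w_0)$ is not a link of $H$, and for every layered $\Gamma$:

- (P1) if there is a directed path from $s$ to $t$, then $e$ survives in $F(\Gamma)$;
- (P2) if there is no undirected path from $s$ to $t$, then $e$ does not survive in $F(\Gamma)$.

**Theorem 4.** *One can compute from $R$ a number $N\ge2$ such that $L$ has a pump whenever some critical frame of width at most $k$ has more than $N$ worlds.*

*Proof.* Survival of a link is expressible in monadic second-order logic (MSO) with quantification over sets of worlds and of links: some set of links contains it and has no killing colouring. Repeating links does not affect this property.

Consider frames with a list of at most $2k$ distinct boundary worlds, and identify boundaries position by position. Write $M\sim M'$ if the two frames induce the same subframe on the boundary and the following holds. For every frame $C$ that meets them exactly in the boundary, the same links of $C$ survive in $C\cup M$ as in $C\cup M'$. The MSO type of fixed quantifier rank of a glued structure is determined by the types of its parts (Courcelle 1990; Courcelle and Engelfriet 2012). Hence the number of classes of $\sim$ has a computable bound.

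Let $(F,e)$ be critical, of width at most $k$. Take a rooted binary tree decomposition with the worlds of $e$ in the root bag. For a node $x$, let $D_x$ be the set of worlds occurring at or below $x$. Let $U_x$ consist of the bag at $x$ and the worlds outside $D_x$. Then $U_x\cap D_x$ is the bag, and each link lies in $U_x$ or in $D_x$.

Descend from the root, always choosing a child with largest $D_x$. A step from size $m$ leads to size at least $(m-k)/2$. So if $F$ is large, we get a long sequence of nodes with

$$D_1\supsetneq D_2\supsetneq\cdots,\qquad U_1\subseteq U_2\subseteq\cdots.$$

By the sunflower lemma we may assume that their bags are $Z\cup Q_i$, where the $Q_i$ are of equal size and are disjoint from each other and from $Z$. Enumerate $Z$ and each $Q_i$. For $i<j$ let $M_{ij}$ be induced on $D_i\cap U_j$, with boundary $Z,Q_i,Q_j$. By Ramsey's theorem there are five indices, say $1,\dots,5$, for which all $M_{ij}$ are $\sim$-equivalent. All these bounds are computable, and they determine $N$.

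Let $H$ be induced on $U_1$, let $H'$ be induced on $D_5$, and put $M=M_{13}$. The five bags induce the same frame $P$. No link joins $Q_1$ to $Q_3$, since $Q_1$ avoids $D_2$ and $Q_3$ avoids $U_2$. Any world of $D_2\setminus D_3$ is interior to $M$. Let $w_0$ be the last component of $e$. If $(\emptyset,w_0)$ were in $F$, then by Lem. 3 and its proof this link and $e$ would form an $L$-frame with at most two worlds. This contradicts criticality, so $(\emptyset,w_0)\notin F$ and $e$ is binary.

Write gluing from left to right as juxtaposition. As $MM\sim M_{12}M_{23}=M$, the frame $M^n$ is equivalent to each $M_{ij}$ for all $n\ge1$.

(P1) The link $e$ survives in $HM_{15}H'=F$, and hence in $HM^nH'$, which is a subframe of $F(\Gamma)$.

(P2) Map the component of $s$ layer by layer to one directed path, and the rest of $\Gamma$ to another. This induces a homomorphism, fixing $e$, from $F(\Gamma)$ to the union of $HM^n$ and $M^nH'$ glued only along $Z$. If $e$ survived there, it would survive in the union of $HM_{12}$ and $M_{45}H'$. The latter is a subframe of $F$ with worlds $U_2\cup D_4$. It omits the worlds of $D_3\setminus D_4$, because $U_2\cap D_3=Z\subseteq D_4$. This contradicts criticality. ∎

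## 6 Applications

To use a pump we must describe $F(\Gamma)$ by few pairs. A *condition* on interpretations $u,w$ is a statement

$$u\models\alpha,\qquad w\models\alpha',\qquad f(u)=g(w),$$

where $\alpha,\alpha'$ are formulae and $f,g$ are lists of $m$ formulae, evaluated as bit strings.

**Lemma 7.** *Fix $d$. Let the worlds of $F$ be the $n$ interpretations of a finite set of variables. Suppose that $(\{u\},w)$ is a link iff one of $d$ given conditions holds, and that $(\emptyset,w)$ is a link iff $w\models\nu$. Then:*

*(a) a set $G$ with $F_G=F^+$ is computable in polynomial time from the conditions and $\nu$;*

*(b) there is a set $G$ with $F_G=F^+$ and $|G|=O(\log n)$.*

*Proof.* A condition holds iff $(\{u\},w)$ satisfies the $2m+2$ pairs $(\neg\alpha,\bot)$, $(\top,\alpha')$, $(f_i,g_i)$ and $(\neg f_i,\neg g_i)$. A binary link satisfies $(A,X)$ or $(A',X')$ iff it satisfies $(A\wedge A',X\vee X')$. By distributivity, $(2m+2)^d$ pairs define the binary links of $F$.

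For (b) we use fingerprinting. In each condition replace $f,g$ by $\eta(f),\eta(g)$, where $\eta$ is an independent, uniformly random boolean function. All binary links of $F$ satisfy the resulting $4^d$ pairs. Any other $(\{u\},w)$ violates one of them with probability at least $2^{-d}$. By the union bound, some $O(\log n)$ trials together exclude all of these.

In both cases, finish by replacing each pair $(A,X)$ by $(A,X\vee\nu)$ and adding $(\bot,\nu)$. ∎

Given a pump, code each world of $F(\Gamma)$ as an interpretation. The code consists of the name of the world in $P,M,H$ or $H'$ and, where needed, the vertex or arc to which its copy belongs. Unused interpretations become isolated worlds. Each binary link of $P,M,H,H'$ then contributes one condition. Its equation, if any, compares vertices, arcs, or a vertex with the tail or head of an arc. So Lem. 7 applies with $d$ independent of $\Gamma$.

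Let $B_0$ be true only at $u_0$, and $Y_0$ false only at $w_0$. The only link of $F(\Gamma)$ that refutes $(B_0,Y_0)$ is $e$. If $F_G=F(\Gamma)^+$, then Lem. 2(c) and Lem. 3 give

$$\sigma_VG\nvdash_L\sigma_V(B_0,Y_0)\iff e\text{ is a surviving link of the subframe of }F(\Gamma)\text{ induced on }V.\tag{$*$}$$

### 6.1 Complexity and Automated Deduction

**Proposition 1.** *If $L$ is tabular, entailment reduces to the unsatisfiability of a formula of linear size. It is co-NP-complete unless every pair is derivable. If $L$ has a pump, entailment is PSPACE-hard.*

*Proof.* For tabular $L$, use one copy of the variables for each world of each $F\in\mathcal F$. A formula of linear size then states that, for some $F$, all links satisfy $G$ and some link refutes $(B,Y)$. If some pair is underivable, some $F\in\mathcal F$ has a link. Then $(\top,Y)$ is derivable from no pairs iff $Y$ is a tautology.

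Now suppose that $L$ has a pump. Take a deterministic polynomial-space machine for a PSPACE-complete problem, with a unique accepting configuration. On a given input, code configurations by $m$ bits, with $m$ polynomial. We may assume that the successor function $\mathit{next}$ is total, fixes halting configurations, and has its bits given by formulae of polynomial size.

Let $\Gamma$ have vertices $(i,c)$ for $0\le i<2^m$ and $c\in\{0,1\}^m$, and arcs $(i,c)\to(i+1,\mathit{next}(c))$. Let $s$ be the initial configuration in the first layer and $t$ the accepting one in the last. If the machine accepts, there is a directed path from $s$ to $t$. Otherwise there is no undirected path, since the vertex of the last layer reached from a vertex is the same at both ends of every arc.

Code arcs by their tails. Lem. 7(a) then computes in polynomial time a set $G$ with $F_G=F(\Gamma)^+$. By (P1), (P2) and $(*)$, with $V$ the set of all interpretations, $G\nvdash_L(B_0,Y_0)$ iff the machine accepts. PSPACE is closed under complement, so the claim follows. ∎

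### 6.2 Non-Existence of Sequent Calculi

Complexity alone cannot exclude a linear pair calculus, since proof search in it may itself be PSPACE-complete. We use instead the theorem of Karchmer and Wigderson (1990): monotone circuits of fan-in two for $s$–$t$ connectivity in undirected graphs on $n$ vertices have depth $\Omega(\log^2n)$.

Let $\Gamma_n$ have vertices $(i,a)$ for $0\le i\le n$ and $1\le a\le n$, and all arcs between consecutive layers. Put $s=(0,1)$ and $t=(n,n)$. Given a pump, code the worlds of $F(\Gamma_n)$ using $O(\log n)$ variables. Lem. 7(b) gives a set $G_n$ of $O(\log n)$ pairs with $F_{G_n}=F(\Gamma_n)^+$.

**Proposition 2.** *A logic with a pump has no sound and complete linear pair calculus.*

*Proof.* For an undirected graph $\Delta$ on $\{1,\dots,n\}$, delete from $\Gamma_n$ the arcs $(i,a)\to(i+1,b)$ with $a\ne b$ and $ab\notin\Delta$. Let $V_\Delta$ consist of all interpretations except the interior worlds of deleted arcs. By (P1), (P2) and $(*)$,

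$$\sigma_{V_\Delta}G_n\nvdash_L\sigma_{V_\Delta}(B_0,Y_0)\iff 1\text{ and }n\text{ are connected in }\Delta.$$

Suppose there is such a calculus. Unfold all bottom-up rule applications from $G_n\vdash(B_0,Y_0)$ up to the height bound $O(\log n)$, stopping at LK sequents. The result is an AND–OR tree. Its AND nodes have bounded fan-in. Its OR nodes choose a rule and possibly a pair, so they have fan-in $O(\log n)$. Sequents cut off by the height bound count as false.

The conclusions of the rules have distinct schematic letters. So the tree for the substituted sequent is obtained by applying $\sigma_{V_\Delta}$ to this one tree. An LK leaf is derivable after substitution iff no interpretation in $V_\Delta$ falsifies it. As a function of $\Delta$, this is either a constant or a conjunction of statements $ab\notin\Delta$.

Negating the tree therefore gives a monotone circuit for connectivity. With fan-in two it has depth $O(\log n\cdot\log\log n)$, which is impossible. ∎

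### 6.3 Embeddings into Normal Modal Logics

**Proposition 3.** *A tabular logic has a modal embedding of modal depth one into multimodal* **K**. *A logic with a pump has no modal embedding.*

*Proof.* Let $\mathcal F$ determine $L$, and assume that its frames have disjoint sets of worlds. Take a box $\Box_w$ for each world $w$. Translate a link $\ell$ by

$$
\tau_\ell(A,X)=\begin{cases}\Box_wX&\text{if }\ell=(\emptyset,w),\\ \Box_w(A\to X)&\text{if }\ell=(\{w\},w),\\ \Diamond_uA\to\Box_wX&\text{if }\ell=(\{u\},w),\ u\ne w.\end{cases}
$$

Let $\tau=\tau'$ be the conjunction, over $F\in\mathcal F$, of the formulae $\bigwedge_{w\in F}\Diamond_w\top\to\bigwedge_{\ell\in F}\tau_\ell$.

At a point of a Kripke model, each choice of one $w$-successor for every world $w$ of $F$ gives a valuation on $F$. The conjunct for $F$ says that all these valuations satisfy the pair. Hence derivability implies validity. Conversely, a refuting valuation on $F$ gives a Kripke countermodel with one successor for each world of $F$ and no others.

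Now suppose that $L$ has both a pump and an embedding, of modal depth $\delta$. By (P1), $G_n\nvdash_L(B_0,Y_0)$, so the translation has a Kripke countermodel. Treating the formulae in the pairs as atoms, the translation has $O(\log n)$ subformulae. Unravel the model to depth $\delta$. At each point keep one witness for each false boxed subformula and one successor for each serial box, adding loops at depth $\delta$ for the serial boxes. This gives a countermodel with $O(\log^\delta n)$ points.

Let $V$ be the set of interpretations occurring in it. As $\sigma_V$ fixes them, the same model shows that $\sigma_VG_n\nvdash_L\sigma_V(B_0,Y_0)$. By $(*)$, $e$ survives in the subframe of $F(\Gamma_n)$ induced on $V$. For large $n$ we have $|V|<n$, so for some $i$ no arc leaving layer $i$ has an interior world in $V$. Then $e$ survives after all these arcs are deleted, contradicting (P2). ∎

### 6.4 Deciding Tabularity

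*Proof of Th. 1.* Compute $k$ and the number $N$ of Th. 4. Being a critical frame with more than $N$ worlds is expressible in MSO. Satisfiability of MSO sentences over finite structures of bounded treewidth is decidable (Courcelle 1990; Courcelle and Engelfriet 2012). So we can decide whether such a frame of width at most $k$ exists.

If none exists, Th. 3 shows that $L$ is determined by its $L$-frames with at most $N$ worlds, which can be listed. Th. 2 and Prop. 1 and 3 then give the calculus, the complexity bound and the embedding.

If one exists, $L$ has a pump by Th. 4. By Prop. 1–3, it is PSPACE-hard and has neither a linear pair calculus nor a modal embedding. By Th. 2, it is not tabular. ∎

**Remark 4.** Tabularity is not monotone in the rules. Add to the tabular logic $\mathrm{OUT}_2^\bot$ the rule $(p,\bot)/(\top,\neg p)$, which forbids any situation in which the norms conflict. Its frames are the digraphs in which every world with an incoming link has an outgoing one. All directed cycles are critical and have width at most 3, so this logic is PSPACE-hard. Adding (CT) as well forces a loop at every world that has an outgoing link. The logic becomes tabular again, and is determined by one link with a loop at each end.

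### 6.5 Logics without (OR)

The assumption that $L$ contains (OR) cannot be dropped. Let $L_0$ extend $\mathrm{OUT}_1$ by the following weak form of it:

$$(p,\bot),(\neg p,\bot)\,/\,(\top,\bot).$$

**Proposition 4.** *Entailment in $L_0$ is $\Sigma_2^p$-complete. Hence it is neither in co-NP nor PSPACE-hard, unless the polynomial hierarchy collapses.*

*Proof.* In $\mathrm{OUT}_1$, $(B,Y)$ is derivable from $G$ iff $\{X:(A,X)\in G,\ B\models A\}\models Y$ (Makinson and van der Torre 2000). Every pair follows from $(\top,\bot)$. So $G\vdash_{L_0}(B,Y)$ iff $(B,Y)$ is derivable in $\mathrm{OUT}_1$, or $(C,\bot)$ and $(\neg C,\bot)$ are derivable in $\mathrm{OUT}_1$ for some $C$. The latter is equivalent to:

$(**)$ there are $J,J'\subseteq G$, each with an inconsistent set of outputs, such that $A\vee A'$ is valid for all inputs $A$ of $J$ and $A'$ of $J'$.

For one direction, take the pairs whose inputs follow from $C$ and from $\neg C$. For the other, let $C$ be the conjunction of the inputs of $J$. This proves membership in $\Sigma_2^p$.

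For hardness, take $\exists x_1\dots x_m\forall\bar y\,\varphi$ with $m\ge1$. Choose pairwise inconsistent satisfiable formulae $D$, $D'$ and $D_\lambda$, one for each literal $\lambda$ over the $x_i$, and fresh variables $z_1,\dots,z_m$. For each literal $\lambda$ over $x_i$, with complement $\bar\lambda$, put into $G$ the *left* and *right* pairs

$$\big(\neg(D\vee D_\lambda),\ \lambda\wedge\neg\varphi\big),\qquad\big(\neg(D'\vee D_{\bar\lambda}),\ z_i\wedge\neg(z_1\wedge\dots\wedge z_m)\big).$$

No input is valid, so $G\vdash_{L_0}(\top,\bot)$ iff $(**)$ holds. The disjunction of two left inputs, or of two right inputs, is never valid. Thus, up to symmetry, $J$ consists of left pairs and $J'$ of right pairs.

The outputs of $J'$ are inconsistent iff $J'$ has a literal for every $x_i$. The disjunction of a left and a right input is valid iff their literals are not complementary. A nonempty $J$ has inconsistent outputs iff its literals entail $\varphi$. So $(**)$ holds iff some assignment to the $x_i$ entails $\varphi$. ∎

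## 7 Conclusions

We have determined which finitely axiomatized extensions of basic output can be streamlined. Finite semantics, linear pair calculi and embeddings into multimodal **K** exist for exactly the same logics, and these logics can be recognized from their rules. They are all in co-NP, whereas all the others are PSPACE-hard. In particular, unless NP = PSPACE, they are exactly the basic logics whose entailment problem reduces in polynomial time to classical unsatisfiability.

We have not classified the non-tabular logics further; their complexity lies between PSPACE and exponential time with an NP oracle. Our negative results leave room for calculi with longer derivations and for embeddings into stronger modal logics. Prop. 4 shows that a classification of the extensions of $\mathrm{OUT}_1$ must take a different form. Finally, constrained output (Makinson and van der Torre 2001) is defined through monotonic entailment tests, so the tabular logics are natural bases for automating non-monotonic normative reasoning beyond the standard systems.
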